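\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Gaussian moments and polynomial threshold functions]
{The sharp amount of independence that fools\\ Gaussian polynomial threshold functions\\ with polynomially small error}
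\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a probability measure on $\R^n$ whose moments up to order $k$ are those of the standard Gaussian measure. We ask how much the two measures can differ on a set $\{p\ge0\}$, where $p$ is a polynomial of degree at most $d$ and the dimension $n$ is arbitrary.

We show that the largest possible difference is $(1+o(1))\sqrt\pi\,d/(2\sqrt k)$ as $k\to\infty$, uniformly for $d$ up to a fixed power of $k$. Hence the independence needed to fool these sets with error $\eps$ is $(\pi/4+o(1))\,d^2/\eps^2$ whenever $\eps$ is below a fixed negative power of $2d$. In this range we thereby prove a conjecture of Kane and find the optimal constant.
\end{abstract}

\maketitle

\section{Introduction}

The question of how well finitely many moments determine a distribution function goes back to Chebyshev. On the real line it was answered by Markov and Stieltjes in terms of orthogonal polynomials, see \cite{Akh,Sze}. For the Gaussian measure, $k$ moments determine the mass of a half-line up to an error of order $k^{-1/2}$. For the set where a polynomial of degree $d$ is non-negative, the error is therefore at most of order $d/\sqrt k$.

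The same question in high dimension comes up in the theory of pseudorandomness. The indicator function of a set $\{p\ge0\}\subset\R^n$, with $p$ a real polynomial of degree at most $d$, is called a polynomial threshold function of degree $d$. A random vector \emph{fools} this function with error $\eps$ if it reproduces its Gaussian expectation up to $\eps$. One would like to know the least $k=k(d,\eps)$ such that, in every dimension, all $k$-wise independent standard Gaussian vectors fool all polynomial threshold functions of degree $d$. This problem appears in O'Donnell's list \cite{OD}. Kane \cite{KanInd} conjectured that the one-dimensional rate persists:
\begin{equation}\label{conj}
k(d,\eps)=O(d^2/\eps^2).
\end{equation}

The first results concern random signs. Benjamini, Gurel-Gurevich, and Peled \cite{BGP} treated the majority function by means of the classical moment problem, and Diakonikolas, Gopalan, Jaiswal, Servedio, and Viola \cite{DGJSV} treated all half-spaces. In Gauss space, Diakonikolas, Kane, and Nelson \cite{DKN} proved $k(1,\eps)=O(\eps^{-2})$ and $k(2,\eps)=O(\eps^{-8})$. For general degree, Kane \cite{KanInd} obtained $O_d(\eps^{-4d\cdot7^d})$. Very recently Diakonikolas and Kane \cite{DK} used the wave equation of the Ornstein--Uhlenbeck operator to prove \eqref{conj} up to a factor $\log^6(d/\eps)$. They also sketch a refinement in which this factor is $\log^2(2d)$. A lower bound of order $d^2/\eps^2$ is known for small $\eps$; see the discussion in \cite{DK}.

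Here we show that there is an absolute constant $A$ such that
\[
k(d,\eps)=\Big(\frac\pi4+o(1)\Big)\frac{d^2}{\eps^2}
\qquad\text{as }\eps\to0,\text{ uniformly in the range }\eps\le(2d)^{-A}.
\]
So in this range \eqref{conj} holds, and high dimension costs nothing even in the leading constant. We do not prove \eqref{conj} for $\eps>(2d)^{-A}$, and our upper bounds concern Gauss space only.

The proof restricts $p$ to a random ellipse, as in Kane's bound for the Gaussian surface area \cite{KanGSA}. On the ellipse $p$ has at most $2d$ roots, and the threshold function is a sum of Heaviside functions located at the real ones. We majorize each of these by Beurling's extremal band-limited function. Two facts make this useful. First, $k$ moments determine the integral of a localized oscillating function with rational phase, as long as the gradient of the phase stays below $(1-o(1))\sqrt{2k}$. Second, the roots can be replaced by rational functions of low degree, although they may lie extremely close to each other.

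Section~\ref{sec:results} contains the precise statements. The two facts just mentioned are established in Sections~\ref{sec:fourier} and~\ref{sec:upper}, and the latter section ends with the proof of the upper bound. In Section~\ref{sec:lower} we construct examples that attain it. Known auxiliary results are gathered in the appendix.

\section{Notation and results}\label{sec:results}

We write $\gamma$ for the standard Gaussian measure on a Euclidean space of any dimension, and $\|\cdot\|$ for the norm of $L^2(\gamma)$. The norm of $L^2(\nu)$ is $\|\cdot\|_\nu$. By $\nabla^jf$ we mean the tensor of all partial derivatives of order $j$, indexed by ordered $j$-tuples, and $|\nabla^jf|$ is the Euclidean norm of its entries. The letter $C$ stands for absolute constants whose value may change. In particular, no constant depends on the dimension.

\subsection{Matching moments}

A probability measure $\mu$ on $\R^n$ \emph{matches $k$ moments} if every polynomial of total degree at most $k$ is $\mu$-integrable and has the same integral under $\mu$ and $\gamma$. For positive integers $d$ and $k$ let
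\[
\Delta(d,k)=\sup\big|\mu(p\ge0)-\gamma(p\ge0)\big|.
\]
The supremum runs over all $n$, all real polynomials $p$ on $\R^n$ of degree at most $d$, and all $\mu$ that match $k$ moments.

\begin{theorem}\label{thm:upper}
There are absolute constants $c,C>0$ such that, whenever $d\le k^c$,
\[
\Delta(d,k)\le\frac{\sqrt\pi}{2}\,\frac d{\sqrt k}\,\big(1+Ck^{-c}\big).
\]
\end{theorem}

\begin{rem}
The proof gives $c=10^{-5}$. We have made no attempt to optimize this value.
\end{rem}

\subsection{Limited independence}

A random vector is a \emph{$k$-wise independent Gaussian vector} if any $k$ or fewer of its coordinates are independent standard Gaussian variables. Its law then matches $k$ moments. Let $\Delta^{\rm ind}(d,k)\le\Delta(d,k)$ be the supremum above, restricted to these laws.

\begin{theorem}\label{thm:lower}
For all $d$ and $k$,
\[
\Delta^{\rm ind}(d,k)\ge\frac{\sqrt\pi}{2}\,\frac d{\sqrt k}\,\Big(1-C\frac{d^2}k\Big).
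\]
\end{theorem}

The number $k(d,\eps)$ is the least $k$ with $\Delta^{\rm ind}(d,k)\le\eps$.

\begin{corollary}\label{cor:k}
There is an absolute constant $A$ such that, for all $d\ge1$ and $0<\eps\le(2d)^{-A}$,
\[
k(d,\eps)=\frac\pi4\,\frac{d^2}{\eps^2}\,\big(1+O(\eps^{2c})\big).
\]
In particular, $k(d,\eps)\le Cd^2/\eps^2+(2d)^C$ for all $d\ge1$ and $\eps>0$. The same statements hold with $\Delta$ in place of $\Delta^{\rm ind}$.
\end{corollary}

\begin{rem}
The bound sketched in \cite{DK} and the known lower bound place the limit points of $\eps^2k(d,\eps)$, as $\eps\to0$, between constant multiples of $d^2$ and $d^2\log^2(2d)$. By Corollary~\ref{cor:k} the limit exists for every $d$ and equals $\pi d^2/4$.
\end{rem}

\section{A local estimate for the Fourier transform}\label{sec:fourier}

In this section and the next, $k$ exceeds a large absolute constant, and
\begin{equation}\label{param}
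\begin{gathered}
D=\lfloor k^{1/1000}\rfloor,\qquad \beta=D^{-1/2},\qquad J=D^2,\\
K=(1-\beta)\sqrt{2k},\qquad L_0=k^{1/8},\qquad L_1=\sqrt k/D^{10}.
\end{gathered}
\end{equation}
Fix a smooth function $\kappa:\R\to[0,1]$ that equals $1$ on $[3/4,1]$, is supported in $[1/2,5/4]$, and satisfies $|\kappa^{(j)}|\le(CJ)^j$ for $j\le J$. One obtains it by convolving $\one_{[5/8,9/8]}$ with $J$ copies of a smooth bump of radius $1/(8J)$.

For a non-zero real polynomial $P$ of degree at most $D$, and for $1\le L\le L_1$, define
\[
Q_{P,L}=k^{-2D}\|P\|^2+\sum_{j\ge0}L^{-2j}|\nabla^jP|^2,
\qquad a_{P,L}=\kappa\big(P/\sqrt{Q_{P,L}}\,\big).
\]
We call $a_{P,L}$ a \emph{cutoff}. It does not change if $P$ is multiplied by a positive number. Cutoffs that compare a polynomial with its derivatives have been used in \cite{KanPRG,KM}. The definition gives
\begin{equation}\label{onsupp}
P\ge\tfrac12k^{-D}\|P\|\quad\text{and}\quad|\nabla^jP|\le2L^jP
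\qquad\text{on }\supp a_{P,L}.
\end{equation}
Conversely,
\begin{equation}\label{equalone}
a_{P,L}=1\quad\text{wherever } P\ge2k^{-D}\|P\|\text{ and }|\nabla^jP|\le(L/2)^jP\text{ for all }j\ge1,
\end{equation}
because $Q_{P,L}\le(\frac14+\frac43)P^2<\frac{16}9P^2$ at such points.

\begin{theorem}\label{thm:fourier}
Let $\nu$ match $k$ moments, and let $a$ be a product of at most $2D$ cutoffs. Then
\begin{equation}\label{zerofreq}
\Big|\int a^2\,d\nu-\int a^2\,d\gamma\Big|\le k^{-3D}.
\end{equation}
Moreover, let $t=U/V$, where $a_{\pm U,L_0}$ and $a_{\pm V,L_0}$ are factors of $a$ for some choice of signs. Let $\xi\in\R$ satisfy $|\xi|\le K/\beta$, and assume that
\[
|t|\le2\quad\text{and}\quad|\xi|\,|\nabla t|\le K\qquad\text{on }\supp a.
\]
Then
\begin{equation}\label{freq}
\Big|\int a^2e^{i\xi t}\,d\nu-\int a^2e^{i\xi t}\,d\gamma\Big|\le k^{-3D}.
\end{equation}
\end{theorem}

We prove this by showing that $ae^{i\xi t/2}$ is close to its Hermite truncation not only in $L^2(\gamma)$ but also in $L^2(\nu)$. The next subsection provides the mechanism. As in \cite{Baz,DK}, moments enter through squares of polynomials of degree at most $k/2$.

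\subsection{A general estimate}

Let $m=\lfloor k/2\rfloor-2D$, and let $\Pi$ be the orthogonal projection of $L^2(\gamma)$ onto the polynomials of degree at most $m$. For a bounded Borel function $f$ put
\[
\cE(f)=\|f-\Pi f\|_\nu ,
\]
and let $\tau(f)$ be the distance in $L^2(\gamma)$ from $f$ to the polynomials of degree at most $m-2D$. Polynomials of degree at most $k/2$ have the same norm under $\nu$ and $\gamma$. Hence $\cE(f)\le2\sup|f|$.

\begin{proposition}\label{pro:gen}
Let $s$ be real, assume that $f$ and $sf$ are bounded, and set $f_u=fe^{ius}$. Then, for $u\in\R$,
\begin{equation}\label{duhamel}
\cE(f_u)\le\cE(f)+|u|\sup_{|v|\le|u|}\|\Pi(sf_v)-s\,\Pi f_v\|_\nu .
\end{equation}
Suppose further that $s=A/(B+y^2)$, where $y\in\R$ and $A,B$ are real polynomials of degree at most $2D$ with $B\ge b>0$ everywhere. Then
\begin{equation}\label{commut}
\|\Pi(sf)-s\,\Pi f\|_\nu\le\frac{4(2k+1)^D}{b+y^2}\Big(\|A\|\,\tau(f)+\|B\|\,\tau(sf)\Big).
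\end{equation}
\end{proposition}

\begin{proof}
At every point of $\R^n$,
\[
\frac d{du}\big(e^{-ius}\,\Pi f_u\big)=ie^{-ius}\big(\Pi(sf_u)-s\,\Pi f_u\big).
\]
Since $|f_u-\Pi f_u|=|f-e^{-ius}\Pi f_u|$, integration in $u$ and Minkowski's inequality give \eqref{duhamel}.

Write $[A,\Pi]f=A\,\Pi f-\Pi(Af)$. From $(B+y^2)sf=Af$ we get
\[
(B+y^2)\big(\Pi(sf)-s\,\Pi f\big)=[B,\Pi](sf)-[A,\Pi]f .
\]
The right-hand side is a polynomial of degree at most $m+2D\le k/2$, so its norm can be computed under $\gamma$.

The commutator $[A,\Pi]$ annihilates the Hermite components of degree at most $m-2D$ and those of degree greater than $m+2D$. We may therefore replace $f$ by a polynomial of degree at most $k/2$ and norm at most $\tau(f)$. For any polynomial $g$ of degree at most $k/2$, H\"older's inequality and \eqref{hyper} yield
\[
\|Ag\|\le\|A\|_{L^{2k+2}(\gamma)}\,\|g\|_{L^{2+2/k}(\gamma)}\le2(2k+1)^D\|A\|\,\|g\|.
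\]
Thus $\|[A,\Pi]f\|\le4(2k+1)^D\|A\|\,\tau(f)$. The term $[B,\Pi](sf)$ is bounded in the same way, and \eqref{commut} follows.
\end{proof}

To apply the proposition we need bounds on $\tau$. We say that a smooth function $f$ has \emph{size $M$ and rate $\Lambda$} at a point if $|\nabla^jf|\le M\Lambda^j$ there for $0\le j\le J$. Let $\cS(\Lambda)$ be the class of functions that have size $1$ and rate $\Lambda$ everywhere, and put $\zeta=e^{-\beta J/4}$. Since $\beta J=D^{3/2}$, we have $\zeta\le k^{-CD}$ for any fixed $C$ once $k$ is large.

\begin{lemma}\label{lem:calc}
The following rules hold at each point.
\begin{enumerate}
\item[(a)] Under multiplication of functions, sizes multiply and rates add.
\item[(b)] Let $s$ be real with $|\nabla^js|\le\Lambda^j$ for $1\le j\le J$. Let $R\ge1$ and $|\Phi^{(j)}(s)|\le MR^j$ for $0\le j\le J$. Then $\Phi(s)$ has size $M$ and rate $JR\Lambda$.
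\item[(c)] If $s$ is real, $|\nabla s|\le\Lambda$, and $|\nabla^js|\le\Lambda_2^j$ for $2\le j\le J$, then $e^{is}$ has size $1$ and rate $\Lambda+J\Lambda_2$.
\end{enumerate}
Furthermore,
\begin{enumerate}
\item[(d)] if $f\in\cS\big((1-\beta/2)\sqrt{k/2}\,\big)$, then $\tau(f)\le\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Euclidean norm is multiplicative on tensor products, so (a) follows from the Leibniz rule. By the chain rule, $\nabla^j\Phi(s)$ is a sum over the partitions of $\{1,\dots,j\}$. A partition with block sizes $j_1,\dots,j_r$ contributes a tensor of norm $|\Phi^{(r)}(s)|\prod_i|\nabla^{j_i}s|$. There are at most $j^j$ partitions, which gives (b). For (c) we separate the singletons from the other blocks and obtain the bound $\sum_i\binom ji\Lambda^{j-i}(i\Lambda_2)^i\le(\Lambda+J\Lambda_2)^j$.

Finally, $m-2D-J\ge(1-\beta/2)k/2$. Under the assumption of (d), identity \eqref{hermite} thus gives
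\[
\tau(f)^2\le(m-2D-J)^{-J}\int|\nabla^Jf|^2d\gamma\le(1-\beta/2)^J\le\zeta^2.\qedhere
\]
\end{proof}

We record one consequence of (b). If $W>0$ has size $W$ and rate $\Lambda$ at a point, then $W^{-\alpha}$ has size $W^{-\alpha}$ and rate $J^2\Lambda$ there, for $\alpha\in\{1/2,1\}$. To see this, divide $W$ by its value at the point and take $R=J$.

\subsection{Proof of Theorem \ref{thm:fourier}}

\emph{Step 1: the cutoffs.} Consider a factor $a_{P,L}$ of $a$, normalized by $\|P\|=1$. Write $Q=Q_{P,L}$ and
\[
\rho=\frac P{\sqrt Q}=\frac2\pi\int_0^\infty s_y\,dy,\qquad s_y=\frac P{Q+y^2}.
\]
We have $Q\ge k^{-2D}$, and $\|Q\|\le k^{CD}$ by \eqref{hermite} and \eqref{hyper}.

The vector $Y=(L^{-i}\nabla^iP)_{i\ge0}$ satisfies $|\nabla^jY|\le L^j|Y|$, and $Q=k^{-2D}+|Y|^2$. By the Leibniz rule and the Cauchy--Schwarz inequality, $Q+y^2$ has size $Q+y^2$ and rate $2L$. Also, $P$ has size $\sqrt Q$ and rate $L$. Hence $\rho$ and $k^{-D}s_y$ belong to $\cS(3J^2L)$.

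Write $\kappa(\rho)=\int\hat\kappa(u)e^{iu\rho}du$. Integration by parts gives $|\hat\kappa(u)|\le\min\{1,(CJ/|u|)^J\}$. So there is an absolute constant $C_1$ with
\[
\int_{|u|>C_1J}|\hat\kappa(u)|\,du\le CJe^{-J}.
\]
By Lemma~\ref{lem:calc}(b), the functions $\kappa(\rho)$ and $e^{iu\rho}$ with $|u|\le C_1J$ lie in $\cS(CJ^4L)$.

Now let $f$ be a product of some of the factors of $a$, and let $|u|\le C_1J$. Since $DJ^4L_1=\sqrt k/D$, the functions $g=fe^{iu\rho}$ and $k^{-D}s_yg$ lie in $\cS(C\sqrt k/D)$. We apply \eqref{commut} to $s_y$, use Lemma~\ref{lem:calc}(d), and integrate in $y$. This gives
\[
\|\Pi(\rho g)-\rho\,\Pi g\|_\nu\le k^{CD}\zeta\int_0^\infty\frac{dy}{k^{-2D}+y^2}\le k^{CD}\zeta .
\]
By \eqref{duhamel} we get $\cE(fe^{iu\rho})\le\cE(f)+k^{CD}\zeta$. For $|u|>C_1J$ we use the trivial bound $2$. Integrating against $|\hat\kappa|$ yields
\[
\cE\big(f\kappa(\rho)\big)\le CJ\big(\cE(f)+k^{CD}\zeta\big).
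\]
Starting from $\cE(1)=0$ and adding one factor at a time, we conclude that
\begin{equation}\label{aok}
a\in\cS(C\sqrt k/D)\qquad\text{and}\qquad\cE(a)\le k^{CD}\zeta .
\end{equation}

\emph{Step 2: the phase.} Normalize $\max\{\|U\|,\|V\|\}=1$. From \eqref{onsupp} and $|t|\le2$ we get $|V|\ge k^{-D}/4$ on $\supp a$. Define, on the whole space,
\[
s=\frac\xi2\,\frac{UV}{V^2+k^{-6D}},\qquad w=\frac{k^{-6D}}{V^2+k^{-6D}}.
\]
On $\supp a$ we have $2s=\xi t(1-w)$, with $w\le16k^{-4D}$ and $|\nabla w|\le4L_0w$. Therefore
\begin{equation}\label{sclose}
|2s-\xi t|\le32k^{1-4D}\quad\text{and}\quad|\nabla s|\le K/2+1\qquad\text{on }\supp a.
\end{equation}
By \eqref{onsupp}, $U$ and $V$ have sizes $|U|$ and $|V|$ and rate $2L_0$ on $\supp a$. It follows that $s$ has size $K/\beta$ and rate $8J^2L_0$ there. So Lemma~\ref{lem:calc}(c) applies to $us$, $|u|\le1$, with $\Lambda=K/2+1$ and $\Lambda_2=8J^2L_0\sqrt{K/\beta}$. Note that $J\Lambda_2\le k^{2/5}\le\sqrt k/D$.

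Consequently $ae^{ius}$ and $(\beta/K)\,sae^{ius}$ lie in $\cS(\Lambda')$ for $|u|\le1$, where
\[
\Lambda'=K/2+C\sqrt k/D\le(1-\beta/2)\sqrt{k/2}.
\]
The numerator and denominator of $s$ have degree at most $2D$ and norm at most $k^{CD}$. Proposition~\ref{pro:gen}, Lemma~\ref{lem:calc}(d), and \eqref{aok} now give $\cE(ae^{is})\le k^{CD}\zeta$.

\emph{Step 3: squaring.} Let $f=a$ or $f=ae^{is}$. Under each of the measures $\nu$ and $\gamma$, the functions $f$ and $\Pi f$ have $L^2$ norm at most $1$ and distance at most $k^{CD}\zeta$. The polynomial $(\Pi f)^2$ has the same integral under both measures. Hence
\[
\Big|\int f^2d\nu-\int f^2d\gamma\Big|\le k^{CD}\zeta .
\]
Together with \eqref{sclose}, this proves \eqref{zerofreq} and \eqref{freq}. \qed

\section{The upper bound on the rate of convergence}\label{sec:upper}

We now combine Theorem~\ref{thm:fourier} with information about the roots of $p$ on an ellipse. We keep the parameters \eqref{param} and assume $d\le k^c$ with $c=10^{-5}$. Let $p$ be a non-constant real polynomial on $\R^n$ of degree at most $d$ with $\|p\|=1$, and put $N=2d$.

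\subsection{Roots on random ellipses}

For $X=(x,z)\in\R^{2n}$ write $x_\theta=x\cos\theta+z\sin\theta$. With $\omega=\tan(\theta/2)$ and a number $\eta>0$ to be chosen, set
\[
p_\omega(X)=p(x_\theta)=p\Big(\frac{(1-\omega^2)x+2\omega z}{1+\omega^2}\Big),
\qquad F(X,\omega)=(1+\omega^2)^d\,p_\omega(X)+\eta .
\]
Then $F$ is a polynomial of degree at most $d$ in $X$ and at most $N$ in $\omega$. The coefficient of $\omega^N$ is $p(-x)$.

A \emph{cell} of a finite family of non-zero real polynomials is a non-empty set defined by prescribing a strict sign for each member. We write $H=\one_{[0,\infty)}$.

\begin{proposition}\label{pro:cells}
There are numbers $\eta\in[k^{-d},2k^{-d}]$ and $\delta\in(0,k^{-2}]$, a family $\cP$ of at most $D$ non-zero real polynomials on $\R^{2n}$ of degree at most $D$, and a collection $\cG$ of cells of $\cP$ with total Gaussian measure at least $1-Cd/k$, such that the following holds.

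To each $G\in\cG$ belong an integer $c_G$ and a set $I_G$ of at most $N$ indices. To each $i\in I_G$ belong a sign $s_i$, a real function $r_i$ on $G$, a number $\sigma_i\ge\beta$, and a quotient $t_i=U_i/V_i$ with $U_i\in\cP\cup\{0\}$ and $V_i\in\cP$, all depending on $G$. On $G$ they satisfy
\begin{gather}
\one[F(X,\omega)\ge0]=c_G+\sum_{i\in I_G}H\big(s_i(\omega-r_i(X))\big)\qquad\text{for all }\omega\in[0,1],\label{steps}\\
|t_i-r_i|<\delta,\qquad|t_i|\le2,\qquad|\nabla t_i|\le\sigma_i.\label{approx}
\end{gather}
Moreover,
\begin{equation}\label{cost}
\sum_{G\in\cG}\gamma(G)\sum_{i\in I_G}\sigma_i\le(1+C\beta)\,\frac d{\sqrt{2\pi}}.
\end{equation}
\end{proposition}

The quotients come from the next lemma. It sorts the roots of a polynomial by means of a rational approximation of the sign function in the manner of Newman \cite{New}.

\begin{lemma}\label{lem:roots}
Let $N\ge2$ and $R\ge(10N)^N$. There are a set $\Phi$ of $N^2$ elements and rational functions $T_{\phi,i}=A_{\phi,i}/W_\phi$, for $\phi\in\Phi$ and $1\le i\le N$, of the coefficients of a polynomial of degree $N$, with the following properties. The complex polynomials $A_{\phi,i}$ and $W_\phi$ have degree at most $CN^5\log^2R$. If the roots satisfy
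\begin{equation}\label{sep}
|r_a|\le R\qquad\text{and}\qquad|r_a-r_b|\ge1/R\quad(a\ne b),
\end{equation}
then for some $\phi\in\Phi$ we have $W_\phi\ne0$ and, after relabeling the roots, $|T_{\phi,i}-r_i|\le R^{-3}$ for all $i$.
\end{lemma}

\begin{proof}
Let $M=\lceil20N^2\log R\rceil$, and define
\[
B(w)=\prod_{j:\ 1/(2R)\le2^j\le2R}\frac{2^j-w}{2^j+w},\qquad S(w)=\frac1{1+B(w)^M}.
\]
Suppose that $1/R\le|w|\le2R$ and $\re w\ge|w|/N^2$. Every factor of $B(w)$ has modulus less than one. The factor with $|w|/2<2^j\le|w|$ has squared modulus
\[
1-\frac{4\cdot2^j\re w}{|2^j+w|^2}\le1-\frac1{2N^2}.
\]
Thus $|B(w)|^M\le R^{-5}$. Since $S(-w)=1-S(w)$, we obtain
\begin{equation}\label{newman}
|S(w)-H(\re w)|\le2R^{-5}\qquad\text{if }1/R\le|w|\le2R\text{ and }|\re w|\ge|w|/N^2 .
\end{equation}

Let $q_i$ be the polynomial of degree $N-1$ that equals $1$ at $i-1$ and vanishes at the other points of $\{0,\dots,N-1\}$. Let $\Phi$ consist of the $N^2$ numbers of modulus one whose arguments are $\pi j/N^2$, $0\le j<N^2$. Set
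\[
T_{\phi,i}=\sum_{a=1}^Nr_a\,q_i\Big(\sum_{b\ne a}S\big(\phi(r_a-r_b)\big)\Big).
\]
The function $S$ has degree at most $CN^2\log^2R$. If $S_0$ is its reduced denominator, then $\prod_{a\ne b}S_0(\phi(r_a-r_b))^N$ is a common denominator of $T_{\phi,1},\dots,T_{\phi,N}$. This denominator and the corresponding numerators are symmetric polynomials in the roots, of degree at most $CN^5\log^2R$. We express them in the elementary symmetric functions and multiply by a power of the leading coefficient. This defines $W_\phi$ and $A_{\phi,i}$.

Assume \eqref{sep}. For a given pair of roots, the inequality $|\re\phi(r_a-r_b)|\ge|r_a-r_b|/N^2$ fails for at most one $\phi\in\Phi$. So there is a $\phi$ for which it holds for all pairs. For this $\phi$ we have $W_\phi\ne0$ by \eqref{newman}. Label the roots so that $\re\phi r_a$ increases with $a$. Then the argument of $q_i$ in the $a$-th summand differs from $a-1$ by at most $2NR^{-5}$. On the disc of radius $N$ we have $|q_i'|\le N(2N)^N$. Hence
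\[
|T_{\phi,i}-r_i|\le2N^3(2N)^NR^{-4}\le R^{-3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:cells}]
\emph{Step 1: separation of the roots.} We have $\|p_\omega\|=1$ for all real $\omega$. Interpolation at $\omega=0,\dots,N$ shows that the coefficients of $F(X,\cdot)$ have norm at most $k^{Cd}$. By Markov's inequality and \eqref{cw}, outside a set of measure $Cd/k$ they have modulus at most $k^{Cd}$, and $|p(-x)|\ge k^{-d}$. The roots $r_1,\dots,r_N$ of $F(X,\cdot)$ then have modulus at most $k^{Cd}$.

Let $v_1,\dots,v_{N-1}$ be the critical values of $F(X,\cdot)-\eta$; they do not depend on $\eta$. Computing $\prod_a\partial_\omega F(X,r_a)$ in two ways gives
\[
\prod_{a\ne b}|r_a-r_b|=N^N|p(-x)|^{1-N}\prod_j|v_j+\eta| .
\]
If $\eta$ is uniform on $[k^{-d},2k^{-d}]$, then $\min_j|v_j+\eta|\ge k^{-d-1}$ except with probability $2N/k$. The product on the left is then at least $k^{-Cd^2}$, so each of its factors is at least $k^{-Cd^3}$. By Fubini's theorem we can fix $\eta$ so that \eqref{sep} holds outside a set of measure $Cd/k$, with $R=k^{C_2d^3}$ and an absolute constant $C_2\ge2$. Put $\delta=1/(20R)$.

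\emph{Step 2: the family $\cP$.} Insert the coefficients of $F(X,\cdot)$ into the functions of Lemma~\ref{lem:roots}. Discard those $\phi$ for which $W_\phi$ vanishes identically in $X$. For each remaining $\phi$ write $T_i=T_{\phi,i}$ and
\[
t_i=\re T_i=U_i/V,\qquad U_i=\re\big(A_{\phi,i}\overline{W_\phi}\big),\qquad V=|W_\phi|^2.
\]
Let $\Sigma$ be the set of numbers $\beta(1+\beta)^j$, $j\ge0$, that do not exceed $2k$. For $i\ne j$ and $\sigma\in\Sigma$ consider the real rational functions
\begin{gather}
\delta^2|\partial_\omega F(X,T_i)|^2-N^2|F(X,T_i)|^2,\qquad|T_i-T_j|^2-100\delta^2,\label{cert}\\
(\im T_i)^2-\delta^2,\qquad t_i-t_j,\qquad t_i+\delta,\qquad t_i-1-\delta,\qquad|\nabla t_i|^2-\sigma^2.\label{data}
\end{gather}
Let $\cP$ consist of $p(-x)$ and, for each remaining $\phi$, of $V$, the $U_i$, and the functions \eqref{cert} and \eqref{data} with denominators cleared by a power of $V$. Polynomials that vanish identically are omitted. The degrees are at most $Cd^{13}\log^2k\le D$, and the number of members is at most $Cd^4\beta^{-1}\log k\le D$. Each function in \eqref{cert} and \eqref{data} has a constant sign, possibly zero, on each cell.

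Call a cell \emph{certified} if, for some $\phi$, all functions \eqref{cert} are positive on it. Suppose that $X$ satisfies \eqref{sep}, and take $\phi$ from Lemma~\ref{lem:roots}. Then $|T_i-T_j|>1/(2R)=10\delta$. Moreover, either $T_i$ is a simple root, or
\[
\Big|\frac{\partial_\omega F(X,T_i)}{F(X,T_i)}\Big|=\Big|\sum_a\frac1{T_i-r_a}\Big|\ge R^3-2NR>\frac N\delta .
\]
Almost every point lies in a cell. So the certified cells have total measure at least $1-Cd/k$.

\emph{Step 3: the roots on a certified cell.} Fix a certified cell $G$ and a $\phi$ that certifies it. By the first function in \eqref{cert} and the formula for the logarithmic derivative, there is a root $r_i$ with $|r_i-T_i|<\delta$. By the second, these $N$ roots are more than $8\delta$ apart. Thus they are all the roots, they are simple, and they are smooth functions on $G$.

If $r_i$ is real, then $|\im T_i|<\delta$. Conversely, if $|\im T_i|<\delta$, then the roots $r_i$ and $\overline{r_i}$ are within $4\delta$ of each other and must coincide. So the set of indices of real roots is constant on $G$. The real roots satisfy $|r_i-t_i|<\delta$ and are ordered like the $t_i$. This order and the sign of the leading coefficient are constant on $G$. Therefore so is the sign $s_i$ of $\partial_\omega F$ at a real root $r_i$.

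Let $I_G$ be the set of indices of real roots with $-\delta<t_i<1+\delta$. The other real roots lie outside $[0,1]$, each on a fixed side. This gives \eqref{steps} and the first two bounds in \eqref{approx}.

\emph{Step 4: the gradients.} The functions $r_i$, for $G$ certified and $i\in I_G$, take values in $(-2\delta,1+2\delta)$. The non-zero polynomial $F(\cdot,y)$ vanishes wherever one of them equals $y$. Lemma~\ref{lem:crofton} gives
\[
\sum_G\sum_{i\in I_G}\int_G|\nabla r_i|\,d\gamma\le(1+4\delta)\frac d{\sqrt{2\pi}}.
\]
Next fix $\phi$ and $i$. Consider $t_i-r_i$ on the union of the certified cells that use $\phi$ and have $i\in I_G$. It takes values in $(-\delta,\delta)$. Where it equals $y$, the polynomial $V^NF(X,U_i/V-y)$ vanishes. This polynomial has degree at most $d+ND$. It is non-zero for all but finitely many $y$, as one sees at any point with $V\cdot p(-x)\ne0$. We apply Lemma~\ref{lem:crofton} to each of the at most $N^3$ pairs $(\phi,i)$ and use $2\delta N^3(d+ND)\le1/k$. Altogether,
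\begin{equation}\label{gradsum}
\sum_G\sum_{i\in I_G}\int_G|\nabla t_i|\,d\gamma\le(1+4\delta)\frac d{\sqrt{2\pi}}+\frac1k .
\end{equation}

Let $\cG$ consist of the certified cells on which $|\nabla t_i|\le\max\Sigma$ for all $i\in I_G$. Since $\max\Sigma>k$, the omitted certified cells have measure at most $Cd/k$ by \eqref{gradsum}. For $G\in\cG$ let $\sigma_i$ be the least element of $\Sigma$ that bounds $|\nabla t_i|$ on $G$. Then $\sigma_i\le\beta+(1+\beta)|\nabla t_i|$ at every point of $G$. Now \eqref{cost} follows from \eqref{gradsum}.
\end{proof}

Near the boundaries of the cells, and outside the cells of $\cG$, we shall use a cruder majorant. The next lemma shows that this is harmless. Its first assertion is a form of the strong anticoncentration of \cite{KanPRG,KM}; a better dependence on the degree is proved in \cite[Lemma 7]{DK}.

\begin{lemma}\label{lem:layer}
Let $P$ be a real polynomial on $\R^n$ of degree at most $\ell$, where $\ell\ge1$. For $\lambda>0$ set
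\[
\cL(P,\lambda)=\big\{x:\ |\nabla^jP(x)|>\lambda^j|P(x)|\text{ for some }j\ge1\big\}.
\]
Then $\gamma(\cL(P,\lambda))\le C\ell^4/\lambda$. Moreover, for every Borel set $\cB\subset\R^{2n}$,
\[
\int_0^{2\pi}\gamma\big(\{X\in\cB:\ x_\theta\in\cL(P,\lambda)\}\big)\,d\theta\le\frac{C\ell^5}\lambda\,\gamma(\cB)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $\cL=\cL(P,\lambda)$ and $f(\theta)=P(x_\theta)$. For $\lambda'>0$ let $\Theta(X,\lambda')$ be the set of $\theta\in[0,2\pi]$ such that $|f^{(j)}(\theta)|>\lambda'^j|f(\theta)|$ for some $1\le j\le\ell$. We claim that this set has length at most $C\ell^3/\lambda'$ for every $X$.

We may assume that $f\not\equiv0$ and that $\varrho=16\ell^2/\lambda'\le1$. Up to a constant, $f(\theta)=e^{-i\ell\theta}\prod_a(e^{i\theta}-w_a)$ with at most $2\ell$ factors. Outside a set of length $C\ell\varrho$, every factor has modulus at least $\varrho$. For such $\theta$ and complex $|u|\le\varrho/(4\ell)$,
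\[
|f(\theta+u)|\le e^{1/4}\Big(1+\frac1{2\ell}\Big)^{2\ell}|f(\theta)|\le4|f(\theta)|.
\]
Cauchy's estimate gives $|f^{(j)}(\theta)|\le4\,j!\,(4\ell/\varrho)^j|f(\theta)|\le\lambda'^j|f(\theta)|$ for $1\le j\le\ell$. This proves the claim.

Now fix $\theta$ and $\alpha>0$. Under $\gamma$, the vectors $x_\theta$ and $z_\theta=\partial_\theta x_\theta$ are independent and standard Gaussian. Condition on a value $x_\theta\in\cL$, and take $j$ as in the definition of $\cL$. Then $f^{(j)}(\theta)$ is a polynomial of degree $j$ in $z_\theta$. Its leading part is $\nabla^jP(x_\theta)[z_\theta,\dots,z_\theta]$, so its norm is at least $|\nabla^jP(x_\theta)|$. By \eqref{cw}, we have $\theta\in\Theta(X,\alpha\lambda)$ except with conditional probability $C_0\ell\alpha$. Hence
\[
\int_0^{2\pi}\gamma(X\in\cB,\ x_\theta\in\cL)\,d\theta\le\frac{C\ell^3}{\alpha\lambda}\,\gamma(\cB)+2\pi C_0\ell\alpha\,\gamma(\cL).
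\]
The choice $\cB=\R^{2n}$, $\alpha=1/(2C_0\ell)$ gives the first assertion. The second then follows with $\alpha=\gamma(\cB)^{1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

Bounded values of $k$ are covered by enlarging $C$, and constant polynomials give no error. So we may use the setting of this section. Let $\mu$ match $k$ moments. Since $\gamma(p=0)=0$, we have
\[
\gamma(p\ge0)-\mu(p\ge0)\le\mu(-p\ge0)-\gamma(-p\ge0).
\]
It therefore suffices to bound $\mu(p\ge0)-\gamma(p\ge0)$ from above.

\emph{Step 1: a majorant.} Apply Proposition~\ref{pro:cells}. For $G\in\cG$ let $a_G=\prod_{P\in\cP}a_{\pm P,L_0}$, where each sign is that of $P$ on $G$. Then $\supp a_G\subset G$, so that
\[
\chi=\sum_{G\in\cG}a_G^2
\]
takes values in $[0,1]$. By \eqref{equalone}, Lemma~\ref{lem:layer}, and \eqref{cw}, the set $\cB=\{\chi<1\}$ satisfies
\begin{equation}\label{badset}
\gamma(\cB)\le\frac{Cd}k+D\Big(\frac{CD^4}{L_0}+\frac{CD}k\Big)\le CD^5k^{-1/8}.
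\end{equation}

Let $h$ be the majorant of $H$ from Lemma~\ref{lem:beurling}. For $\omega\in[0,1]$ put $b_\omega=a_{-p_\omega,L_1}$. On $G$ put $y_i=K\big(s_i(\omega-t_i)+\delta\big)/\sigma_i$, and define
\[
u_\omega=\sum_{G\in\cG}a_G^2\Big(c_G+\sum_{i\in I_G}h(y_i)\Big)+(1-\chi)(1-b_\omega^2).
\]
By \eqref{steps} we can write $u_\omega-\one[p_\omega\ge0]=E_1+E_2+E_3$, where
\begin{align*}
E_1&=\sum_{G\in\cG}a_G^2\sum_{i\in I_G}\Big(h(y_i)-H\big(s_i(\omega-r_i)\big)\Big),\\
E_2&=\chi\cdot\big(\one[F(\cdot,\omega)\ge0]-\one[p_\omega\ge0]\big),\\
E_3&=(1-\chi)\big(\one[p_\omega<0]-b_\omega^2\big).
\end{align*}
These terms are non-negative everywhere. For $E_1$ this follows from $h\ge H$ and $|t_i-r_i|<\delta$, for $E_2$ from $\eta>0$, and for $E_3$ from \eqref{onsupp}.

\emph{Step 2: comparison of the integrals.} Fix $\omega$ and let $\theta=2\arctan\omega$. Let $\nu$ be the law of $X$ for which $(x_\theta,z_\theta)$ has the law $\mu\otimes\gamma$. It is a rotation of $\mu\otimes\gamma$, so it matches $k$ moments. By Step 1, $\mu(p\ge0)\le\int u_\omega\,d\nu$.

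For $G\in\cG$ and $i\in I_G$ consider
\[
g(v)=\int a_G^2\,e^{\mathrm ivy_i}\,d(\nu-\gamma),\qquad|v|\le1 .
\]
Up to a constant factor of modulus one, the exponential has phase $\xi t_i$ with $|\xi|\le K/\sigma_i$. By \eqref{approx} and Theorem~\ref{thm:fourier} we get $|g(v)|\le k^{-3D}$. (If $U_i=0$, use \eqref{zerofreq}.) Since $|y_i|\le4K/\beta\le k$ on $G$, we also have $|g(v)-g(0)|\le2k|v|$. The geometric mean of the two bounds gives $|g(v)-g(0)|\le2(k^{1-3D}|v|)^{1/2}$. Representation \eqref{hrep} now yields
\[
\Big|\int a_G^2\,h(y_i)\,d(\nu-\gamma)\Big|\le k^{-D}.
\]
The remaining terms of $u_\omega$ are multiples of $1$, $b_\omega^2$, $a_G^2$, and $(a_Gb_\omega)^2$, and \eqref{zerofreq} applies to them. There are at most $2^D$ cells, and $|c_G|\le N$ by \eqref{steps}. Hence $|\int u_\omega\,d(\nu-\gamma)|\le1/k$. We conclude that, for every $\omega\in[0,1]$,
\begin{equation}\label{each}
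\mu(p\ge0)-\gamma(p\ge0)\le\int(E_1+E_2+E_3)\,d\gamma+\frac1k .
\end{equation}

\emph{Step 3: averaging over $\omega$.} For fixed $X\in G$, Lemma~\ref{lem:beurling} gives
\[
\int_\R\Big(h(y_i)-H\big(s_i(\omega-r_i)\big)\Big)d\omega\le\frac{\pi\sigma_i}K+2\delta ,
\]
and the integrand is non-negative. By \eqref{cost},
\[
\int_0^1\!\!\int E_1\,d\gamma\,d\omega\le(1+C\beta)\frac\pi K\,\frac d{\sqrt{2\pi}}+2N\delta\le(1+C\beta)\frac{\sqrt\pi}2\,\frac d{\sqrt k}.
\]
The term $E_2$ vanishes unless $|p_\omega|\le2k^{-d}$. So $\int E_2\,d\gamma\le Cd/k$ by \eqref{cw}.

The function $p_\omega$ is the composition of $p$ with a rotation and a coordinate projection, so $|\nabla^jp_\omega(X)|=|\nabla^jp(x_\theta)|$. By \eqref{equalone}, the term $E_3$ vanishes unless $X\in\cB$ and either $|p_\omega|<2k^{-D}$ or $x_\theta\in\cL(p,L_1/2)$. We have $d\omega\le d\theta$ on $[0,1]$. Thus Lemma~\ref{lem:layer} and \eqref{badset} give
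\[
\int_0^1\!\!\int E_3\,d\gamma\,d\omega\le\frac{Cd}k+\frac{Cd^5}{L_1}\,D^{5/2}k^{-1/16}\le\frac{Cd}k+\frac{D^{14}k^{-1/16}}{\sqrt k}\le\frac\beta{\sqrt k}.
\]
Averaging \eqref{each} over $\omega$ bounds its left-hand side by $(1+C\beta)\sqrt\pi\,d/(2\sqrt k)$. Since $\beta\le k^{-c}$, the theorem is proved. \qed

\section{Extremal examples and the amount of independence}\label{sec:lower}

\subsection{Proof of Theorem \ref{thm:lower}}

As in the classical theory, the extremal measure comes from Gaussian quadrature. We may assume that $k/d^2$ exceeds a large constant, since otherwise the claim is trivial.

\emph{Step 1: an example on the line.} Let $M$ be the least odd integer with $2M-1\ge k$. The quadrature measure $\mu_M$ of Appendix~\ref{ap:line} matches $k$ moments and is symmetric. Let $0=x_0<x_1<\cdots$ be its non-negative nodes, and let $\lambda_j$ be their weights. From $|\He_M'(0)|=M!!$ and Wallis' formula,
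\[
\lambda_0=\frac{(M-1)!!}{M!!}=\sqrt{\frac\pi k}\,\big(1+O(1/k)\big).
\]
The function $w=e^{-x^2/4}\He_M$ solves $w''+Ww=0$ with $W=M+\frac12-\frac{x^2}4$. Sturm's comparison theorem gives $x_j\le Cj/\sqrt k$ for $j\le d$. Moreover, $(w'^2+Ww^2)'=W'w^2\le0$ for $x\ge0$, so that $|w'(x_j)|\le|w'(0)|$. By \eqref{weights} this means
\[
\lambda_j\ge\lambda_0\,e^{-x_j^2/2}\ge\lambda_0\,(1-Cd^2/k),\qquad j\le d .
\]
Choose
\[
p(x)=-\prod_{j=1}^{d/2}(x+x_j)^2\quad(d\text{ even}),\qquad
p(x)=x\prod_{j=1}^{(d-1)/2}(x+x_j)^2\quad(d\text{ odd}).
\]
The set $\{p\ge0\}$ consists of $\lfloor d/2\rfloor$ negative nodes and, for odd $d$, the half-line $[0,\infty)$. Since $\mu_M([0,\infty))=(1+\lambda_0)/2$, in both cases
\begin{equation}\label{line}
\mu_M(p\ge0)-\gamma(p\ge0)\ge\frac d2\sqrt{\frac\pi k}\,\Big(1-C\frac{d^2}k\Big).
\end{equation}

\emph{Step 2: limited independence.} We claim that $\mu_M$ is a weak limit of laws of $n^{-1/2}\sum_{i\le n}g_i$, where $g$ is a $k$-wise independent Gaussian vector. The construction uses exchangeable sequences, as in the treatment of majority in \cite{BGP}.

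Divide $\R$ into $q$ intervals of equal Gaussian measure, with conditional means $m_1,\dots,m_q$. Then $v=q^{-1}\sum_am_a^2$ tends to $1$ as $q\to\infty$. For a sequence of $n$ labels from $\{1,\dots,q\}$, let $n_a$ count the label $a$, and put $Z_a=(n_a-n/q)/\sqrt{n/q}$. If the labels are independent and uniform, then all moments of $Z$ converge, as $n\to\infty$, to those of the standard Gaussian measure on the hyperplane $\sum_aZ_a=0$.

Choose orthonormal coordinates on this hyperplane whose first axis is $e=(m_a/\sqrt{qv})_a$. For $0<\alpha<1$, form the product of $(1-\alpha)\mu_M+\alpha\mu_{k+1}$ in the first coordinate with $\mu_{k+1}$ in each of the others. This measure matches $k$ moments. No non-zero polynomial of degree at most $k$ vanishes on its finite support, so the linear map from weights to moments of order at most $k$ is onto. For large $n$, move each atom to a nearest possible value of $Z$. By surjectivity we can then change the weights by $o(1)$ so that the moments of order at most $k$ are exactly those of $Z$ for independent labels. The weights remain positive.

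Draw the counts from this law and arrange the labels in uniformly random order. Given the counts, the probability that $j\le k$ fixed positions carry prescribed labels is a polynomial of degree $j$ in the counts. So the labels are $k$-wise independent and uniform. Given the labels, draw the $g_i$ independently from $\gamma$ conditioned on the corresponding intervals. Then $g$ is a $k$-wise independent Gaussian vector, and $n^{-1/2}\sum_ig_i-\sqrt v\,\langle e,Z\rangle$ has second moment $1-v$. Letting first $n\to\infty$, and then $\alpha\to0$ and $q\to\infty$, proves the claim.

Finally, for $\eta>0$ consider the polynomial $p(n^{-1/2}\sum_ig_i)+\eta$ of degree $d$ in $g$. The set $\{p+\eta>0\}$ is open and contains $\{p\ge0\}$. The claim therefore gives
\[
\Delta^{\rm ind}(d,k)\ge\mu_M(p\ge0)-\gamma(p+\eta\ge0).
\]
We let $\eta\downarrow0$ and use \eqref{line}. \qed

\subsection{Proof of Corollary \ref{cor:k}}

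Let $k_0=\pi d^2/(4\eps^2)$. If $A$ is large and $\eps\le(2d)^{-A}$, then every integer $k\in[k_0/2,2k_0]$ satisfies $d\le k^c$, and hence $d^2/k\le k^{-c}$. By Theorems~\ref{thm:upper} and~\ref{thm:lower}, both $\Delta(d,k)$ and $\Delta^{\rm ind}(d,k)$ equal
\[
\eps\,\sqrt{k_0/k}\;\big(1+O(\eps^{2c})\big)
\]
for these $k$. Both are non-increasing in $k$, which gives the asymptotic formula. For $\eps>(2d)^{-A}$ we use $k(d,\eps)\le k(d,(2d)^{-A})\le(2d)^C$. \qed

\appendix

\section{Auxiliary results}

\subsection{Polynomials in Gauss space}

For the first two facts see \cite{Jan}. Let $f$ be a polynomial, or a smooth function whose derivatives of order at most $j$ are bounded. If $f_r$ is its Hermite component of degree $r$, then
\begin{equation}\label{hermite}
\int|\nabla^jf|^2d\gamma=\sum_rr(r-1)\cdots(r-j+1)\,\|f_r\|^2 .
\end{equation}
Hypercontractivity implies that a polynomial $P$ of degree at most $\ell$ satisfies
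\begin{equation}\label{hyper}
\|P\|_{L^q(\gamma)}\le(q-1)^{\ell/2}\|P\|\quad(q\ge2),\qquad\|P\|\le3^\ell\|P\|_{L^1(\gamma)} .
\end{equation}
By the inequality of Carbery and Wright \cite[Theorem 8]{CW}, there is an absolute constant $C_0$ such that every non-zero real polynomial of degree at most $\ell$, where $\ell\ge1$, satisfies
\begin{equation}\label{cw}
\gamma\big(|P|\le\alpha^\ell\|P\|\big)\le C_0\,\ell\,\alpha,\qquad\alpha>0 .
\end{equation}

The next lemma is an integrated form of Kane's bound for the Gaussian surface area \cite{KanGSA}. We include his argument because we need the exact constant in this form.

\begin{lemma}\label{lem:crofton}
Let $f_1,\dots,f_r$ be $C^1$ functions on open sets $\Omega_1,\dots,\Omega_r\subset\R^n$, with values in an interval $I$. Assume that $f_i\ne f_j$ at every point of $\Omega_i\cap\Omega_j$ for $i\ne j$. Suppose that for almost every $y\in I$ some non-zero polynomial of degree at most $\ell$ vanishes on $\bigcup_i\{f_i=y\}$. Then
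\[
\sum_i\int_{\Omega_i}|\nabla f_i|\,d\gamma\le\frac{\ell\,|I|}{\sqrt{2\pi}} .
\]
\end{lemma}

\begin{proof}
Let $x$ and $z$ be independent standard Gaussian vectors. For each $\theta$, the expectation of $\one_{\Omega_i}(x_\theta)\,|\partial_\theta f_i(x_\theta)|$ is $\sqrt{2/\pi}\int_{\Omega_i}|\nabla f_i|\,d\gamma$. We integrate over $\theta\in[0,2\pi)$ and change variables:
\[
2\sqrt{2\pi}\,\sum_i\int_{\Omega_i}|\nabla f_i|\,d\gamma=\int_I\mathbb E\,\#\{(\theta,i):\ x_\theta\in\Omega_i,\ f_i(x_\theta)=y\}\,dy .
\]
Each $\theta$ is counted at most once. For almost every $y$, the given polynomial almost surely restricts to a non-zero trigonometric polynomial of degree at most $\ell$. So the count is at most $2\ell$.
\end{proof}

\subsection{Beurling's function and Gaussian quadrature}\label{ap:line}

Beurling's entire function $B$ satisfies $B\ge\operatorname{sgn}$ on $\R$, $B(0)=1$, and $\int_\R(B-\operatorname{sgn})=1$. Its derivative is integrable and of exponential type $2\pi$; see \cite{Vaa}. For $h(y)=\frac12(1+B(y/2\pi))$ these properties read as follows.

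\begin{lemma}\label{lem:beurling}
There is a real function $h\ge\one_{[0,\infty)}$ with $\int_\R(h-\one_{[0,\infty)})\,dy=\pi$ such that
\begin{equation}\label{hrep}
h(y)=1+\int_{-1}^1\psi(v)\,\frac{e^{ivy}-1}{v}\,dv
\end{equation}
for a bounded function $\psi$.
\end{lemma}

Let $\He_M$ be the monic polynomial of degree $M$ that is orthogonal, with respect to $\gamma$ on $\R$, to all polynomials of lower degree. The Gaussian quadrature measure $\mu_M$ gives each of its $M$ simple real zeros $x$ the weight
\begin{equation}\label{weights}
\mu_M(\{x\})=M!/\He_M'(x)^2 .
\end{equation}
It matches $2M-1$ moments, see \cite{Sze}.

\end{document}
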